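\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

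\title{On the information rate of discrete signals after low-pass filtering, via noise-shaping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that independent integer symbols pass through a low-pass filter and are observed in white Gaussian noise. The information rate is at most the entropy of the symbols, and at most the Gaussian capacity of the filter. We prove that the smaller of these two bounds is attained in the limit of vanishing bandwidth, for every filter shape and in every dimension. Neither the filter nor the grid is random. As a consequence, binary faster-than-Nyquist signaling with $\lambda$ symbols per unit time carries $(1-o(1))\min\{\lambda,C\}$ bits per unit time, uniformly in the signal-to-noise ratio, where $C$ is the Shannon capacity. We also obtain an all-or-nothing threshold for deblurring binary images, and explicit convolutional lattice codes that approach the Poltyrev limit. The proof runs a noise-shaping quantizer backwards, turning an integer vector into a real vector with the same entropy and nearly the same low frequencies.
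\end{abstract}

\maketitle

\section{Introduction}

A one-bit digital-to-analog converter emits a stream of signs at a rate far above the Nyquist rate, and a low-pass filter turns this stream into a bandlimited waveform. The filter discards almost all frequencies, so one may ask how much of the stream can still be read from the waveform in the presence of noise. If $\lambda$ signs are sent per unit time and the channel has capacity $C$ bits per unit time, then at most $\min\{\lambda,C\}$ bits get through. This paper concerns the problem of whether that bound is attained when $\lambda$ is large.

\smallskip
In communications the setting is known as faster-than-Nyquist signaling. It goes back to Mazo \cite{Mazo}, and we refer to \cite{ARO} for a survey. Rusek and Anderson \cite{RA} determined the rates of Gaussian symbols. Yoo and Cho \cite{YC} proved that independent binary symbols reach $C$ when the signal-to-noise ratio is fixed and $\lambda\to\infty$. In that regime each symbol carries a vanishing amount of information, which leaves open how large $\lambda$ has to be. When $\lambda$ and $C$ are comparable, the standard tools are the bounds of Shamai, Ozarow and Wyner \cite{SOW} and their refinements \cite{CS,SL}. They compare the channel with a memoryless Gaussian channel. On such a channel a binary input is neither optimal nor perfectly recoverable, so these comparisons miss $\min\{\lambda,C\}$ by a constant factor.

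The same gap appears in the theory of $\Sigma\Delta$ quantization. Daubechies and DeVore \cite{DD} constructed stable one-bit schemes of every order, and G\"unt\"urk \cite{Gun} obtained exponential accuracy. Deift, G\"unt\"urk and Krahmer \cite{DGK} improved the accuracy to about $2^{-0.102\lambda}$, which shows that a tenth of the bits can be made to survive the filter. See \cite{JKL} for recent work on stability. Krahmer and Ward \cite{KW} bounded the possible accuracy by counting bit patterns. Their count treats different patterns as if they produced distinguishable waveforms, and it was not known whether they do.

A third instance comes from coding. Shalvi, Sommer and Feder \cite{SSF} proposed lattice codes obtained by convolving an integer sequence with one fixed real filter, and observed performance close to capacity. We are not aware of a proof that such codes can approach the limit found by Poltyrev \cite{Pol}.

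\smallskip
Noise-shaping is used in the work of Joy, Krahmer, Lupoli and Ramakrishnan \cite{JKLR} on quantized random samples, which builds on \cite{CG}. There the quantization error has the form $y-q=Hu$, a block diagonal condensation operator nearly annihilates $H$, and the samples are partitioned so that errors created at a boundary stay confined. We use the relation $y-q=Hu$ for a different purpose, namely to bound entropies from below, and the other two ingredients have analogues in our proof.

Consider independent, identically distributed integer symbols on $\Z^d$ with finite variance and entropy $\sH_0$. Let $\cR(w)$ be their information rate through a filter with power spectrum $w$ and unit noise. We prove the following results. First, Theorem \ref{thm:main} states that if the measures $\frac12\log(1+w_j(\omega))\,d\omega$ converge to a point mass of size $r$ at the origin, then
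\begin{equation}\label{eq:intro1}
\lim_{j\to\infty}\cR(w_j)=\min\{r,\sH_0\}.
\end{equation}
Second, Theorem \ref{thm:ftn} states that the rate $R(\lambda,P)$ of binary signaling at power $P$, with any bandlimited pulse of bounded spectrum, satisfies
\begin{equation}\label{eq:intro2}
\lim_{\lambda\to\infty}\ \inf_{P>0}\ \frac{R(\lambda,P)}{\min\{\lambda\log 2,\ C(P)\}}=1.
\end{equation}
Here rates are in nats, and $C(P)$ is the rate of Gaussian symbols with the same spectrum. Third, Theorem \ref{thm:lattice} gives explicit convolutional lattice codes with arbitrarily small symbol error rate at any noise level below the Poltyrev limit.

Two examples show what these statements mean. For the sinc pulse, $C(P)=\frac12\log(1+P)$ is the capacity of the channel. If $P=2^{2\alpha\lambda}$, then binary symbols carry $(\min\{\alpha,1\}+o(1))\lambda$ bits per Nyquist interval. Hence one binary symbol per bit of capacity is asymptotically enough. Next, blur a random binary image with a Gaussian of width $s$ pixels, add noise of standard deviation $e^{-cs}$, and let $s\to\infty$. If $c<\sqrt{4\pi\log 2}\approx2.95$, a typical pixel is asymptotically independent of the data. If $c$ is larger, an arbitrarily small fraction of known pixels allows almost all the others to be recovered (Theorem \ref{thm:aon}).

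\smallskip
For random measurement matrices, formulas such as \eqref{eq:intro1} are expected from random coding. The difficulty here is that the filter is fixed and the grid is uniform. We borrow the overall strategy from Hochman's work on self-similar measures \cite{Hoch}. Self-similarity shows that a certain convolution does not increase entropy, the Kaimanovich--Vershik inequality \cite{KV,Mad} extends this to repeated convolutions, and repeated convolutions have too much entropy. Hochman's inverse theorem is not available to us, because the dimension grows with the scale. Noise-shaping at several scales at once takes its place, and this is the new step. A related entropy bound for Bernoulli convolutions, with the loss of a constant factor, is due to Breuillard and Varj\'u \cite{BV}.

Section \ref{sec:prelim} collects the facts we need, and Section \ref{sec:pipe} outlines the proof. The three parts of the outline are carried out in Sections \ref{sec:model}, \ref{sec:shape} and \ref{sec:rate}, and the two main theorems come at the end of Section \ref{sec:rate}. Section \ref{sec:app} treats recovery and lattice codes, and Section \ref{sec:concl} says what remains open. Two routine proofs are placed in the appendix.

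\section{Preliminaries and Notations}\label{sec:prelim}

\begin{itemize}
\item Logarithms are natural. We write $\sH$ for Shannon entropy, $\sh$ for differential entropy and $I$ for mutual information, and use their basic properties \cite{CT} freely.
\item The letter $Z$, with or without decorations, denotes a standard Gaussian vector independent of everything introduced before it.
\item For matrices, $\|\cdot\|$ is the operator norm, and $Q\le Q'$ means that $Q'-Q$ is positive semidefinite.
\item Vectors are indexed from $0$. We write $x_B$ and $x_{<t}$ for restrictions of $x$.
\item For a power series $F=\sum_{t\ge0}f_tz^t$, let $F_m$ be the $m\times m$ lower triangular matrix with entries $f_{t-s}$. Then $(FF')_m=F_mF'_m$ and $\|F_m\|\le\|F\|_\infty:=\sup_{|z|<1}|F(z)|$.
\item On the torus $\T^d=[-\pi,\pi]^d$, the measure $d\omega$ is normalized to have total mass one.
\end{itemize}

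\subsection{Information at unit noise level}

\begin{definition}
For a square integrable random vector $W$ and a $\sigma$-field $\cF$, let
\[
\cI(W\mid\cF):=I(W;W+Z\mid\cF)=\sh(W+Z\mid\cF)-\sh(Z).
\]
\end{definition}

\begin{lemma}\label{lem:calc}
The following hold, with no independence assumption on $W$ and $W'$.
\begin{enumerate}
\item[(a)] Adding an $\cF$-measurable vector to $W$ does not change $\cI(W\mid\cF)$. If $\|P\|\le1$, then $\cI(PW\mid\cF)\le\cI(W\mid\cF)$.
\item[(b)] $\cI((W,W')\mid\cF)\le\cI(W\mid\cF)+\cI(W'\mid\cF)$.
\item[(c)] If $W,W'\in\R^p$, then $\cI(W\pm W'\mid\cF)\le\cI(W\mid\cF)+\cI(W'\mid\cF)+p$.
\item[(d)] $\cI(W\mid\cF)\le\frac12\log\det(\Id+\Cov W)$.
\item[(e)] Let $y\in\R^n$ satisfy $\Cov y\le\tau^2\Id$ with $\tau\ge1$, and let $\sh(y\mid\cF)$ be finite. Then for every matrix $M$,
\[
\cI(My\mid\cF)\ge\tfrac12\log\det(\Id+M^TM)-\Big(\frac n2\log(2\pi e\tau^2)-\sh(y\mid\cF)\Big).
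\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:det}
For positive semidefinite $Q$ and $Q'$,
\[
\log\det(\Id+Q+Q')\ge\log\det(\Id+Q)+\log\det(\Id+Q')-\rank(Q')\log(1+\|Q\|).
\]
\end{lemma}

Both lemmas are proved in the appendix. We also use the bound $\sH(\xi)\le\frac12\log\big(2\pi e(\Var\xi+\frac1{12})\big)$ for an integer random variable $\xi$, and the following inequality.

\begin{theorem}[Kolmogorov--Rogozin \cite{Rog}]\label{thm:rog}
There is an absolute constant $C_0$ such that independent integer random variables $\xi_1,\dots,\xi_k$ satisfy
\[
\max_x\mathbb P(\xi_1+\dots+\xi_k=x)\le C_0\Big(\sum_{l=1}^k\big(1-\max_x\mathbb P(\xi_l=x)\big)\Big)^{-1/2}.
\]
\end{theorem}

\subsection{Noise-shaping quantizers}

The greedy noise-shaping quantizer (see \cite{JKLR}) maps a real vector $y$ to a discrete vector $q$. We use it in the opposite direction.

\begin{lemma}\label{lem:ns}
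Let $H$ be an $n\times n$ lower triangular matrix with unit diagonal. Let $\Sigma\in\Z^n$ be a random vector of finite entropy, and let $u$ be uniform on $[-\frac12,\frac12)^n$ and independent of $(\Sigma,\cF)$. Then
\[
\sh(\Sigma+Hu\mid\cF)=\sH(\Sigma\mid\cF).
\]
\end{lemma}

\begin{proof}
Every $y\in\R^n$ has exactly one representation $y-q=Hu$ with $q\in\Z^n$ and $u\in[-\frac12,\frac12)^n$. Indeed, $q_t$ must be obtained by rounding $y_t-\sum_{s<t}H_{ts}u_s$, and then $u_t$ is the rounding error. So the sets $q+H[-\frac12,\frac12)^n$ are disjoint, and each has volume $\det H=1$. On the set indexed by $q$, the conditional density of $\Sigma+Hu$ equals $\mathbb P(\Sigma=q\mid\cF)$.
\end{proof}

\subsection{The information rate of a filter}

Throughout, $(X_t,A_t)$ are i.i.d.\ pairs. The symbol $X_t$ is an integer with variance $v<\infty$. The variable $A_t$ is side information known to the receiver, and it may be trivial. Put
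\[
\sH_0:=\sH(X_0\mid A_0)<\infty.
\]
For finitely many symbols $X=(X_t)$ and a positive semidefinite matrix $Q$, let $\cJ(Q):=\cI(Q^{1/2}X\mid A)$. By Lemma \ref{lem:calc}(a), $I(X;MX+Z\mid A)=\cJ(M^TM)$ for every matrix $M$. By parts (a), (b) and (d),
\begin{equation}\label{eq:J}
\cJ(Q)\le\cJ(Q+Q')\le\cJ(Q)+\tfrac12\log\det(\Id+vQ')\qquad\text{for } Q'\ge0.
\end{equation}

\begin{definition}
A \emph{spectrum} is a bounded, even, measurable function $w\ge0$ on $\T^d$. Let $T_n(w)$ be the Toeplitz matrix on the box $\{0,\dots,n-1\}^d$ with $x^TT_n(w)x=\int w\,|\sum_tx_te^{it\cdot\omega}|^2d\omega$. Define
\[
\cR(w):=\lim_{n\to\infty}n^{-d}\cJ(T_n(w)),\qquad \sC(w):=\frac12\int\log(1+w)\,d\omega.
\]
\end{definition}

Thus $\cJ(T_n(w))$ is the information obtained when the symbols in a box are filtered and the whole output is observed in unit white noise. The limit exists by subadditivity. If the box is split into two boxes carrying $X'$ and $X''$, and $Y$ is the output, then independence gives $I(X;Y\mid A)\le I(X';Y\mid A,X'')+I(X'';Y\mid A,X')$.

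We need two classical facts \cite{GS,Tyr}. If $W$ is a spectrum bounded away from zero, then
\begin{equation}\label{eq:szego}
\lim_{n\to\infty}n^{-d}\log\det T_n(W)=\int\log W\,d\omega.
\end{equation}
If $W$ is any positive measurable function on $\T$ with $\log W$ bounded, and $\phi$ is a complex polynomial, then Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int_{\T}W(\omega)|\phi(e^{i\omega})|^2d\omega\ge|\phi(0)|^2\exp\int_{\T}\log W\,d\omega.
\end{equation}

\begin{definition}
A sequence of spectra $(w_j)$ is \emph{narrowband with mass} $r\in(0,\infty)$ if the measures $\frac12\log(1+w_j)\,d\omega$ converge weakly to $r\delta_0$.
\end{definition}

\begin{remark}\label{rem:scale}
In that case $(cw_j)$ is also narrowband with mass $r$, for every $c>0$. Indeed, $w_j\to0$ in measure. Hence $\log(1+cw_j)-\log(1+w_j)$, which is bounded by $|\log c|$, tends to zero in $L^1$.
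\end{remark}

\section{Filtering-Shaping-Counting Pipeline}\label{sec:pipe}

The upper bound in \eqref{eq:intro1} is immediate. The lower bound has three parts, which we describe here and prove in the next three sections.

\subsection{A suitable limit model}
As the bandwidth shrinks, the causal factor of the spectrum converges to a multiple $G$ of $\exp\big(r\frac{1+z}{1-z}\big)$. It is therefore enough to bound the rate $a$ of the single filter $G$. On a block of length $m$, this filter has only $O(\sqrt m)$ large singular values. Each is at most $e^{O(\sqrt m)}$, and their product is about $e^{rm}$. Keeping only these directions gives our condensation operator.

\subsection{A noise transfer operator for the model}
Suppose the entropy of a real vector is within $D$ per sample of the Gaussian maximum. Then its condensed blocks carry at least about $r-D$ nats per sample. Very different block lengths measure almost independent things, so with $J$ block lengths the average loss is only $D/J$. To apply this to an integer vector, we add shaped noise $Hu$. This preserves the entropy, and condensation removes the noise except for a boundary term of small rank.

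\subsection{Bounding the information rate}
Suppose $a<\sH_0$, so that the output leaves the input uncertain. Given their outputs, the sum of $k$ independent inputs then has a loss $D$ that is bounded independently of $k$. Its condensed blocks thus carry almost $r$ nats per sample. But given the output, a condensed block is essentially the contribution of the earlier blocks. This contribution adds almost nothing to the entropy of a fresh block, so it carries at most about $a$ nats per sample. Hence $a\ge r$.

\section{A suitable limit model for narrowband filters}\label{sec:model}

For a real power series $F$, consider the causal channel $Y=F_nX+Z$ and put
\[
a_n(F):=I(X;Y\mid A)=\cJ(F_n^TF_n),\qquad e_n(F):=\sH(X_0\mid Y,A).
\]

\begin{lemma}\label{lem:causal}
The sequence $e_n(F)$ decreases to a limit $\gamma\ge0$, and
\begin{equation}\label{eq:cond}
\sH(X_t\mid Y,A,X_{<t})=e_{n-t}(F)\ge\gamma\qquad(0\le t<n).
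\end{equation}
The sequence $a_n(F)/n$ increases to $\sH_0-\gamma$.
\end{lemma}

\begin{proof}
By causality, increasing $n$ only adds observations, so $e_n(F)$ decreases. Given $X_{<t}$, we can subtract its contribution from $Y$. What remains is a copy of the channel of length $n-t$, together with data independent of that copy. This proves \eqref{eq:cond}. The chain rule then gives $a_n(F)=n\sH_0-\sum_{s=1}^ne_s(F)$.
\end{proof}

From now on, fix $r>0$ and $\epsilon\in(0,1]$, and let
\[
E(z):=\exp\Big(r\,\frac{1+z}{1-z}\Big),\qquad G:=\epsilon E,\qquad a_n:=a_n(G),\qquad a:=\lim_{n\to\infty}\frac{a_n}n.
\]

\begin{lemma}\label{lem:reduce}
If $(w_j)$ is narrowband with mass $r$, then $\liminf_j\cR(w_j)\ge a-\frac12\log(1+v\epsilon^2)$.
\end{lemma}

\begin{proof}
Let $w$ be a spectrum and $W=\epsilon^2+w$. Suppose first that $d\ge2$. Split the box into $n$ layers according to the last coordinate, and let $W'=\exp\int\log W\,d\omega_d$, a spectrum on $\T^{d-1}$. If $x$ vanishes on the layers before the $s$-th, then \eqref{eq:jensen} in the variable $\omega_d$ gives
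\[
x^TT_n(W)x\ge x_s^TT_n(W')x_s,
\]
where $x_s$ is the $s$-th layer. Write $T_n(W)=R^TR$ with $R$ block lower triangular. For given $x_s$, the minimum of the left side over the later layers is $|R_{ss}x_s|^2$. Hence $R_{ss}^TR_{ss}\ge T_n(W')$. By the chain rule, keeping only the $s$-th output layer in the $s$-th term,
\[
\cJ(T_n(W))\ge\sum_s\cJ(R_{ss}^TR_{ss})\ge n\,\cJ(T_n(W')).
\]
After $d-1$ such steps we reach the spectrum $W^*(\omega_1)=\exp\int\log W\,d\omega_2\cdots d\omega_d$. For $d=1$, put $W^*=W$. The outer function
\[
F(z)=\epsilon\exp\Big(\int_{\T^d}\frac{e^{i\omega_1}+z}{e^{i\omega_1}-z}\cdot\frac12\log(1+\epsilon^{-2}w)\,d\omega\Big)
\]
has real coefficients and satisfies $|F|^2=W^*$ almost everywhere on the circle. So $T_n(W^*)\ge F_n^TF_n$. By Lemma \ref{lem:causal} and \eqref{eq:J}, for every $m$,
\[
\cR(w)+\tfrac12\log(1+v\epsilon^2)\ge\cR(W)\ge\frac{a_m(F)}m.
\]

Now take $w=w_j$. By Remark \ref{rem:scale}, $F\to G$ locally uniformly in the disc, so $F_m\to G_m$. Hence $G_m^TG_m\le F_m^TF_m+\delta_j\Id$ with $\delta_j\to0$, and \eqref{eq:J} gives $\liminf_ja_m(F)\ge a_m$. Letting $m\to\infty$ finishes the proof.
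\end{proof}

Next we describe the matrices $G_m$. For $m\ge4$, consider the arcs
\[
\Gamma'=\{|z|=1,\ |z-1|\ge m^{-1/2}\},\qquad\Gamma''=\{|z|\le1,\ |z-1|=m^{-1/2}\}.
\]
Note that
\begin{equation}\label{eq:Ebound}
|E|=1\ \text{ on }\Gamma',\qquad|E|\le e^{2r\sqrt m}\ \text{ on }\Gamma''.
\end{equation}

\begin{lemma}\label{lem:contour}
Let $F$ be holomorphic near $\{|z|\le1\}\setminus\{1\}$. Then $F_m=F'+F''$, where
\[
\|F'\|\le\sup_{\Gamma'}|F|,\qquad\|F''\|\le e^{3\sqrt m}\sup_{\Gamma''}|F|.
\]
For each integer $p\ge15\sqrt m$, the matrix $F''$ is within distance $e^{3\sqrt m-p}\sup_{\Gamma''}|F|$ of a matrix of rank at most $p$.
\end{lemma}

\begin{proof}
By Cauchy's formula, the $(t,s)$ entry of $F_m$ is $\frac1{2\pi i}\oint F(z)z^{s-t-1}dz$ over $\Gamma'\cup\Gamma''$. This holds also for $s>t$. The part $F'$ coming from $\Gamma'$ is a Toeplitz matrix with symbol $F\mathbf 1_{\Gamma'}$, which gives the first bound.

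On $\Gamma''$ we have $|\log z|\le2m^{-1/2}$. So $z^{s-t-1}=e^\zeta$ with $\zeta=(s-t-1)\log z$ and $|\zeta|\le2\sqrt m$. The entries of $F''$ are thus at most $e^{2\sqrt m}\sup_{\Gamma''}|F|$. As $m\le e^{\sqrt m}$, the second bound follows.

Finally, replace $e^\zeta$ by its Taylor polynomial of degree $p-1$. The entries become the values of one polynomial of degree less than $p$ at $s-t$, so the new matrix has rank at most $p$. The Taylor remainder is at most
\[
e^{|\zeta|}\frac{|\zeta|^p}{p!}\le e^{2\sqrt m}\Big(\frac{2e\sqrt m}p\Big)^p\le e^{2\sqrt m-p},
\]
because $15>2e^2$.
\end{proof}

\begin{definition}
Let $K:=2r+16$. For $m\ge K^2$, let $p_m:=\lceil(K-1)\sqrt m\rceil\le K\sqrt m$. Let $\Pi^{(m)}$ be the matrix whose orthonormal rows are the first $p_m$ left singular vectors of $G_m$. The \emph{condensation operator} is $V^{(m)}:=\Pi^{(m)}G_m$.
\end{definition}

\begin{lemma}\label{lem:cond}
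The matrix $V=V^{(m)}$ satisfies $\|V\|\le e^{K\sqrt m}$ and
\[
\tfrac12\log\det(\Id+V^TV)\ge rm-1-p_m\log(1/\epsilon).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:contour} and \eqref{eq:Ebound}, $\|E_m\|\le1+e^{(2r+3)\sqrt m}\le e^{K\sqrt m}$. For the same reason, all singular values of $E_m$ after the first $p_m$ are at most $1+e^{-12\sqrt m}\le1+1/m$. Since $\det E_m=e^{rm}$, the product of the first $p_m$ is at least $e^{rm-1}$. The singular values of $V$ are these numbers multiplied by $\epsilon$.
\end{proof}

\section{Finding a noise transfer operator for the limit model}\label{sec:shape}

\subsection{A single block length}

Fix $\eta\in(0,1)$ and put $\kappa:=e^{K/\eta}$ and $L:=e^{2\kappa}$. For $m>\kappa^2$, define
\[
H^{(m)}(z):=\Big(\frac{1-z}{1-\rho z}\Big)^N,\qquad N:=\lceil\eta\sqrt m\rceil,\qquad\rho:=1-\frac\kappa{\sqrt m}.
\]
As in \cite{Gun}, the order grows while the gain stays bounded. Here it is also important that $N$ is only a small multiple of $\sqrt m$.

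\begin{lemma}\label{lem:H}
We have $H^{(m)}(0)=1$, $\|H^{(m)}\|_\infty\le L$ and $\|(GH^{(m)})_m\|\le L+1$.
\end{lemma}

\begin{proof}
The map $z\mapsto\frac{1-z}{1-\rho z}$ sends the unit disc onto the disc with diameter $[0,\frac2{1+\rho}]$, and $\frac2{1+\rho}\le e^{\kappa/\sqrt m}$. Since $N\le2\sqrt m$, this gives $\|H^{(m)}\|_\infty\le L$. On $\Gamma''$ we have $|1-z|=m^{-1/2}$ and $|1-\rho z|\ge\kappa m^{-1/2}$, so
\[
|H^{(m)}|\le\kappa^{-N}\le e^{-K\sqrt m}.
\]
Now Lemma \ref{lem:contour} and \eqref{eq:Ebound} give $\|(EH^{(m)})_m\|\le L+e^{(2r+3-K)\sqrt m}\le L+1$.
\end{proof}

The next lemma says that shaped noise is almost invisible after condensation.

\begin{lemma}\label{lem:boundary}
Let $u'\in\R^n$ satisfy $\Cov u'\le\Lambda^2\Id$, and let $B\subset\{0,\dots,n-1\}$ consist of $m$ consecutive indices. Then
\[
\cI\big(V^{(m)}(H^{(m)}_nu')_B\mid\cF\big)\le K\eta m+O(\sqrt m),
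\]
where the implied constant depends only on $r$, $\eta$ and $\Lambda$.
\end{lemma}

\begin{proof}
We have $(H^{(m)}_nu')_B=H^{(m)}_mu'_B+Ru'$, where $R$ collects the contribution of the indices before $B$. It is made of entries of $H^{(m)}_n$ in the rows of $B$ and the earlier columns, so $\|R\|\le L$. The Taylor coefficients of $H^{(m)}$ with positive index satisfy a linear recurrence of order $N$, because $(1-\rho z)^NH^{(m)}$ is a polynomial of degree $N$. Hence $\rank R\le N$. Now
\[
V^{(m)}(H^{(m)}_nu')_B=\Pi^{(m)}(GH^{(m)})_mu'_B+V^{(m)}Ru'.
\]
The first term has $p_m$ coordinates and covariance at most $(L+1)^2\Lambda^2\Id$. By Lemma \ref{lem:calc}(d), its information is $O(\sqrt m)$. The covariance of the second term has rank at most $N$ and norm at most $(e^{K\sqrt m}L\Lambda)^2$. Its information is therefore at most $N(K\sqrt m+O(1))=K\eta m+O(\sqrt m)$. Lemma \ref{lem:calc}(c) completes the proof.
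\end{proof}

\subsection{Several block lengths at once}

Fix integers $J\ge1$ and $k\ge L^{2J}$. For an integer $m>\kappa^2$, let $n=m^J$ and $m_i=m^i$ for $1\le i\le J$. Let $\mathcal B_i$ be the partition of $\{0,\dots,n-1\}$ into consecutive blocks of length $m_i$. Below, implied constants may depend on $r,\epsilon,v,\eta,J$ and $k$, but not on $m$.

\begin{lemma}\label{lem:sat}
Let $\Sigma\in\Z^n$ be a random vector with $\Cov\Sigma\le kv\,\Id$, let $\cF$ be a $\sigma$-field, and put
\[
D:=\frac12\log\big(2\pi ek(v+1)\big)-\frac1n\sH(\Sigma\mid\cF).
\]
Then
\[
\frac1n\sum_{i=1}^J\sum_{B\in\mathcal B_i}\cI(V^{(m_i)}\Sigma_B\mid\cF)\ge J(r-K\eta)-D-O(m^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $H=\big(\prod_{i=1}^JH^{(m_i)}\big)_n$. This matrix is lower triangular with unit diagonal, and $\|H\|\le L^J$. With $u$ as in Lemma \ref{lem:ns}, put $y=\Sigma+Hu$. Then
\[
\sh(y\mid\cF)=\sH(\Sigma\mid\cF),\qquad\Cov y\le(kv+L^{2J})\Id\le k(v+1)\Id.
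\]
Let $M_i$ be the block diagonal matrix that applies $V^{(m_i)}$ to every block of $\mathcal B_i$, and let $Q_i=M_i^TM_i$. By Lemma \ref{lem:cond},
\[
\rank Q_i\le\frac{Kn}{\sqrt{m_i}},\qquad\|Q_i\|\le e^{2K\sqrt{m_i}},\qquad\tfrac12\log\det(\Id+Q_i)\ge rn-O\Big(\frac n{\sqrt m}\Big).
\]
We add the matrices $Q_i$ one at a time, in increasing order of $i$, using Lemma \ref{lem:det}. The loss at step $i\ge2$ is at most $Knm_i^{-1/2}\cdot O(m_{i-1}^{1/2})=O(n/\sqrt m)$. Therefore
\[
\tfrac12\log\det(\Id+Q_1+\dots+Q_J)\ge Jrn-O(n/\sqrt m).
\]
Apply Lemma \ref{lem:calc}(e) to the matrix obtained by stacking $M_1,\dots,M_J$, and then Lemma \ref{lem:calc}(b). This gives
\begin{equation}\label{eq:real}
\sum_{i=1}^J\sum_{B\in\mathcal B_i}\cI(V^{(m_i)}y_B\mid\cF)\ge Jrn-Dn-O(n/\sqrt m).
\end{equation}

It remains to remove the shaped noise. For each $i$ we can write $Hu=H^{(m_i)}_nu'$ with $\Cov u'\le L^{2J}\Id$, since the factors of $H$ commute. By Lemmas \ref{lem:calc}(c) and \ref{lem:boundary},
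\[
\cI(V^{(m_i)}y_B\mid\cF)\le\cI(V^{(m_i)}\Sigma_B\mid\cF)+K\eta m_i+O(\sqrt{m_i}).
\]
Summing over $B$ and $i$ and comparing with \eqref{eq:real} proves the lemma.
\end{proof}

\section{Bounding the information rate}\label{sec:rate}

Take $k$ independent copies $(X^l,A^l,Z^l,Y^l)$, $1\le l\le k$, of the channel $Y=G_nX+Z$. Define
\[
\Sigma:=X^1+\dots+X^k,\qquad\cF:=\sigma(Y^1,A^1,\dots,Y^k,A^k).
\]
Then $\Cov\Sigma=kv\,\Id$. Recall from Lemma \ref{lem:causal} that $a=\sH_0-\gamma$, where $\gamma=\lim_ne_n(G)$.

\subsection{The limit model}

We first show that $\Sigma$ has large entropy given the outputs.

\begin{lemma}\label{lem:sum}
If $\gamma>0$, there is a constant $C_1$, depending only on $\gamma$ and $v$, such that for all $n$ and $k$,
\[
\sH(\Sigma\mid\cF)\ge n\big(\tfrac12\log k-C_1\big).
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $\pi_l=1-\max_x\mathbb P(X^l_t=x\mid Y^l,A^l,X^l_{<t})$. The variables $\pi_l\in[0,1]$ are i.i.d., and their mean $\theta$ is the error probability of the best guess of $X_t$ from $(Y,A,X_{<t})$. On the event that this guess is wrong, $X_t$ has conditional variance at most $v/\theta$. Hence, by \eqref{eq:cond},
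\[
\gamma\le-\theta\log\theta-(1-\theta)\log(1-\theta)+\frac\theta2\log\Big(2\pi e\Big(\frac v\theta+\frac1{12}\Big)\Big).
\]
The right side tends to zero with $\theta$, so $\theta\ge c$ for some $c=c(\gamma,v)>0$. By Chebyshev's inequality, $\sum_l\pi_l\ge ck/2$ except with probability at most $4/(ck)$.

Given $\cF$ and all the $X^l_{<t}$, the variables $X^1_t,\dots,X^k_t$ are independent. When $\sum_l\pi_l\ge ck/2$, Theorem \ref{thm:rog} shows that their sum has entropy at least $\frac12\log(ck/2)-\log C_0$. Otherwise the entropy is at least zero. Since $(\log k)/k$ is bounded, we obtain
\[
\sH(\Sigma_t\mid\cF,\Sigma_{<t})\ge\sH(\Sigma_t\mid\cF,X^1_{<t},\dots,X^k_{<t})\ge\tfrac12\log k-C_1.
\]
Now sum over $t$.
\end{proof}

On the other hand, the condensed blocks of $\Sigma$ carry little more than $a$ nats per sample.

\begin{lemma}\label{lem:upper}
Let $m\ge K^2$ divide $n$, and let $B$ run over the consecutive blocks of length $m$. Then
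\[
\frac1n\sum_B\cI(V^{(m)}\Sigma_B\mid\cF)\le a+k\Big(a-\frac{a_m}m\Big)+O(m^{-1/2}),
\]
where the implied constant depends only on $r$ and $k$.
\end{lemma}

\begin{proof}
For the block $B=\{t,\dots,t+m-1\}$, write
\begin{equation}\label{eq:split}
Y_B=U_B+G_mX_B+Z_B,
\end{equation}
where $U_B$ is the linear contribution of $X_{<t}$. Let $\cP_B=\sigma(Y_{<t},A_{<t})$. Let $(X',A')$ be a fresh block of length $m$, independent of everything so far, and put $S=G_mX'+Z'$. Thus $\sh(S\mid A')-\sh(Z')=a_m$. Define
\[
\Delta_B:=I(U_B;U_B+S\mid\cP_B,A')=\sh(U_B+S\mid\cP_B,A')-\sh(S\mid A').
\]
The pair $(G_mX_B+Z_B,A_B)$ has the law of $(S,A')$ and is independent of $(U_B,\cP_B)$. The later values of $A$ are independent of all of these. So $\sh(Y_B\mid Y_{<t},A)=\sh(U_B+S\mid\cP_B,A')$, and the chain rule for $\sh(Y\mid A)$ gives
\begin{equation}\label{eq:flat}
\sum_B\Delta_B=a_n-\frac nma_m\le n\Big(a-\frac{a_m}m\Big).
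\end{equation}

We now pass to the $k$ copies. Let $U=U^1_B+\dots+U^k_B$, and let $\mathcal G$ be generated by $\cP^1_B,\dots,\cP^k_B$ and $A'$. Given $\mathcal G$, the vectors $U_B^1,\dots,U_B^k,S$ are independent. By the chain rule and data processing,
\begin{align*}
\sh(U+S\mid\mathcal G)-\sh(S\mid A')&=\sum_{l=1}^kI(U^l_B;\,U^l_B+\dots+U^k_B+S\mid\mathcal G)\\
&\le\sum_{l=1}^kI(U^l_B;\,U^l_B+S\mid\mathcal G)=k\Delta_B.
\end{align*}
This is the Kaimanovich--Vershik inequality. Conditioning further on $\cF$ and $X'$ can only decrease $\sh(U+S\mid\mathcal G)$, and it turns this quantity into $\sh(U+Z'\mid\cF)$. Hence
\begin{equation}\label{eq:carry}
\cI(U\mid\cF)\le a_m+k\Delta_B.
\end{equation}

Finally, add the $k$ copies of \eqref{eq:split} and apply $\Pi=\Pi^{(m)}$. This gives
\[
V^{(m)}\Sigma_B=\Pi\sum_lY^l_B-\Pi U-\Pi\sum_lZ^l_B.
\]
The first term is $\cF$-measurable, and the last has $p_m$ coordinates and covariance $k\,\Id$. By Lemma \ref{lem:calc}(a), (c) and (d),
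\[
\cI(V^{(m)}\Sigma_B\mid\cF)\le\cI(U\mid\cF)+\frac{p_m}2\log(1+k)+p_m.
\]
Sum over $B$, and use \eqref{eq:carry}, \eqref{eq:flat} and $a_m\le am$.
\end{proof}

\begin{prop}\label{prop:model}
For all $r>0$ and $\epsilon\in(0,1]$, we have $a\ge\min\{r,\sH_0\}$.
\end{prop}

\begin{proof}
If $\gamma=0$, then $a=\sH_0$. So let $\gamma>0$. Fix $\eta$ and $J$, then $k\ge L^{2J}$, and take $n=m^J$. By Lemma \ref{lem:sum}, the quantity $D$ in Lemma \ref{lem:sat} is at most
\[
C_2:=C_1+\tfrac12\log\big(2\pi e(v+1)\big).
\]
This constant does not depend on $\eta$, $J$, $k$ or $m$. Compare Lemma \ref{lem:sat} with Lemma \ref{lem:upper}, applied to each of the block lengths $m_1,\dots,m_J$. We obtain
\[
J(r-K\eta)-C_2\le Ja+k\sum_{i=1}^J\Big(a-\frac{a_{m_i}}{m_i}\Big)+O(m^{-1/2}).
\]
Let $m\to\infty$ with the other parameters fixed. The last two terms vanish, so $a\ge r-K\eta-C_2/J$. As $\eta$ and $J$ are arbitrary, $a\ge r$.
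\end{proof}

\subsection{Narrowband filters}

\begin{theorem}\label{thm:main}
Let $d\ge1$. Let $(X_t,A_t)_{t\in\Z^d}$ be i.i.d., with $X_t$ an integer of finite variance, and let $\sH_0=\sH(X_0\mid A_0)$. If $(w_j)$ is narrowband with mass $r$, then
\[
\lim_{j\to\infty}\cR(w_j)=\min\{r,\sH_0\}.
\]
\end{theorem}

\begin{proof}
Clearly $\cR(w_j)\le\sH_0$. By \eqref{eq:J} and \eqref{eq:szego}, $\cR(w_j)\le\sC(vw_j)$, and this tends to at most $r$ by Remark \ref{rem:scale}. Conversely, Lemma \ref{lem:reduce} and Proposition \ref{prop:model} give
\[
\liminf_j\cR(w_j)\ge\min\{r,\sH_0\}-\tfrac12\log(1+v\epsilon^2)
\]
for every $\epsilon\in(0,1]$. Let $\epsilon\to0$.
\end{proof}

\subsection{Faster-than-Nyquist signaling}

Let $\varphi$ be a real pulse with $\|\varphi\|_{L^2}=1$ whose Fourier transform $\hat\varphi(\xi)=\int\varphi(x)e^{-ix\xi}dx$ is bounded and compactly supported. Let the $X_t$ be uniform on $\{\pm1\}$, with no side information. The waveform
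\[
\sqrt{P/\lambda}\,\sum_tX_t\,\varphi(x-t/\lambda)
\]
has average power $P$, and it is observed in white noise of unit spectral density. For large $\lambda$, the Gram matrix of $n$ consecutive pulses is $T_n(w)$ with $w(\omega)=P|\hat\varphi(\lambda\omega)|^2$. The information per unit time is therefore $R(\lambda,P):=\lambda\cR(w)$. We compare it with
\[
C(P):=\frac1{4\pi}\int_\R\log\big(1+P|\hat\varphi(\xi)|^2\big)\,d\xi=\lambda\sC(w).
\]

\begin{theorem}\label{thm:ftn}
For every $\delta>0$ there is $\lambda_0$ such that, for all $\lambda\ge\lambda_0$ and all $P>0$,
\[
(1-\delta)\min\{\lambda\log2,\,C(P)\}\le R(\lambda,P)\le\min\{\lambda\log2,\,C(P)\}.
\]
\end{theorem}

\begin{proof}
The upper bound follows as in Theorem \ref{thm:main}, since $v=1$. Suppose that the lower bound fails along pairs $(\lambda_j,P_j)$ with $\lambda_j\to\infty$, and let $w_j$ be the corresponding spectra. Passing to a subsequence, we may assume that $r_j:=\sC(w_j)$ converges to some $r\in[0,\infty]$.

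If $0<r<\infty$, then $(w_j)$ is narrowband with mass $r$, because the supports shrink to the origin. This contradicts Theorem \ref{thm:main}. If $r=\infty$, we decrease $P_j$ until $r_j=1$. This can only decrease the rate, and it does not change the minimum, since $1>\log2$. So we are back in the first case.

If $r=0$, the classical decision feedback argument suffices. Given $X_{<t}$, the best linear estimate of $X_t$ from the output $Y$ has mean square error equal to the first diagonal entry of $T_{n-t}(1+w_j)^{-1}$. This entry equals
\[
\big(\min\{x^TT_{n-t}(1+w_j)x:x_0=1\}\big)^{-1},
\]
which is at most $e^{-2r_j}$ by \eqref{eq:jensen}. A sign with mean $b$ has entropy at most $\log2-b^2/2$. Hence
\[
I(X_t;Y\mid X_{<t})\ge\tfrac12\E\big[\E[X_t\mid Y,X_{<t}]^2\big]\ge\tfrac12(1-e^{-2r_j}).
\]
Thus $\cR(w_j)\ge\frac12(1-e^{-2r_j})=(1-o(1))r_j$, which is again a contradiction.
\end{proof}

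\section{Applications to recovery and coding}\label{sec:app}

\subsection{An all-or-nothing threshold}

The name is taken from \cite{RXZ}. Part (b) uses the standard pinning argument, see \cite{Mon}.

\begin{theorem}\label{thm:aon}
Let the $X_t$ be i.i.d.\ integers of finite variance and entropy $\sH_0$. Let $(w_j)$ be narrowband with mass $r$, and let $Y=T_n(w_j)^{1/2}X+Z$. Take first $n\to\infty$ and then $j\to\infty$.
\begin{enumerate}
\item[(a)] If $r<\sH_0$, then $n^{-d}\sum_tI(X_t;Y)\to0$.
\item[(b)] Let $r>\sH_0$, and suppose that each symbol is also disclosed independently with a fixed probability $\theta>0$. Then the optimal symbol error rate tends to zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Give the sites independent uniform labels in $[0,1]$. Let $A^\theta_t$ be $X_t$ if the label of $t$ is less than $\theta$, and a blank otherwise.

(a) Choose $\theta>0$ with $(1-\theta)\sH_0>r$. By Theorem \ref{thm:main}, both $n^{-d}I(X;Y)$ and $n^{-d}I(X;Y\mid A^\theta)$ tend to $r$. Their difference is $n^{-d}I(A^\theta;Y)$. Since the $A_t^\theta$ are independent,
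\[
I(A^\theta;Y)\ge\sum_tI(A_t^\theta;Y)=\theta\sum_tI(X_t;Y).
\]

(b) Let $\psi_t(s)=\sH(X_t\mid Y,(A^s_{t'})_{t'\ne t})$, which is a decreasing function of $s$. The chain rule in the order of the labels gives
\[
\sH(X\mid Y)=\sum_t\int_0^1\psi_t(s)\,ds\ge\theta\sum_t\psi_t(\theta).
\]
The left side is $o(n^d)$ by Theorem \ref{thm:main}. The error probability of the best guess of $X_t$ is at most $\psi_t(\theta)$, because every distribution $(p_x)$ satisfies $1-\max p_x\le-\log\max p_x\le\sH(p)$.
\end{proof}

\begin{remark}
For the ideal filter with passband $[-\pi/\lambda,\pi/\lambda]^d$ and uniform signs, the critical noise level is $2^{-(1+o(1))\lambda^d}$. For the Gaussian blur of the introduction, $d=2$ and $w=\exp(2cs-s^2|\omega|^2)$. The difference between $\frac12\log(1+w)$ and $(cs-s^2|\omega|^2/2)_+$ is bounded, and it tends to zero at every $\omega\neq0$. The latter function has shrinking support and integral $c^2/(4\pi)$. So the mass is $r=c^2/(4\pi)$, which gives the stated threshold.
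\end{remark}

\subsection{Convolutional lattice codes}

Let $F$ be a real polynomial with $F(0)>0$ and no zeros in the closed unit disc. The code of \cite{SSF} sends $x\in\Z^n$ to its full convolution $F*x$ with the coefficients of $F$. By \eqref{eq:szego}, the volume of this lattice per dimension tends to $F(0)$. The Poltyrev limit \cite{Pol} for noise of variance $\sigma^2$ is $F(0)^2=2\pi e\sigma^2$.

\begin{theorem}\label{thm:lattice}
Let $\nu>1$ and $\delta>0$. There are $\sigma>0$ and a polynomial $F$ as above, with $F(0)^2=2\pi e\sigma^2\nu$, such that the following holds for all large $n$. There is a decoder that maps $F*x+\sigma Z$ to $\hat x\in\Z^n$ with
\[
\E|\hat x-x|^2\le\delta n\qquad\text{for every }x\in\Z^n.
\]
One can take $|F(e^{i\omega})|^2=1+c\cos^{2\ell}(\omega/2)$ with suitable $c>0$ and $\ell\in\mathbb N$.
\end{theorem}

\begin{proof}
Choose $\alpha\in(0,1)$ and $\sigma\geq1$ so that $\sigma':=\sigma/\sqrt{1-\alpha}$ satisfies $(\sigma'+1)^2<\nu\sigma^2$. Put $r=\frac12\log(2\pi e\sigma^2\nu)$. Let $w_\ell=c_\ell\cos^{2\ell}(\omega/2)$, where $c_\ell$ is determined by $\sC(w_\ell)=r$.

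We have $\log c_\ell\le o(\ell)$, since otherwise $\log w_\ell$ would tend to infinity uniformly on a fixed interval along a subsequence. Hence $w_\ell\to0$ uniformly away from the origin, and $(w_\ell)$ is narrowband with mass $r$. Let $F$ be the Fej\'er--Riesz factor of $1+w_\ell$, so that $F(0)=e^r$. Write $T=T_n(w_\ell)$. The least squares estimate of $x$ is $x+\xi$, where $\xi$ is a centered Gaussian vector with covariance $\sigma^2(\Id+T)^{-1}$.

We represent $\xi$ by means of an auxiliary experiment. Let $\zeta=\sigma'Z_0$, and observe
\[
S_1=T^{1/2}\zeta+\sigma Z_1,\qquad S_2=\sqrt\alpha\,\zeta+\sigma Z_2.
\]
Let $\mu=\E[\zeta\mid S_1,S_2]$. Then $\zeta-\mu$ is independent of $(S_1,S_2)$, and it is Gaussian with inverse covariance $\sigma^{-2}((1-\alpha)\Id+T+\alpha\Id)$. So it has the law of $\xi$. The decoder may therefore draw $(S_1,S_2)$ itself, independently of $\xi$, and we may define $\zeta:=\mu+\xi$.

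Write $\zeta=X+A$ with $X\in\Z^n$ and $A\in[-\frac12,\frac12)^n$. The pairs $(X_t,A_t)$ are i.i.d., and
\[
\sH_0\le\sH(X_0)\le\tfrac12\log\big(2\pi e(\sigma'+1)^2\big)<r.
\]
The decoder knows $A$, because it knows $\mu$ and $\xi$ modulo one. Given $A$, observing $S_1$ amounts to observing $X$ through the spectrum $w_\ell/\sigma^2$. By Theorem \ref{thm:main} and Remark \ref{rem:scale}, we can fix $\ell$ so that
\[
\sH(X\mid A,S_1)\le\frac{\alpha\delta}{8\sigma^2}\,n\qquad\text{for all large }n.
\]

We use the identity $I(X;\sqrt sX+Z)=\frac12\int_0^s\mathrm{mmse}(s')\,ds'$ from \cite{GSV}. Here $\mathrm{mmse}(s')$ is the minimal mean square error for estimating $X$ from $\sqrt{s'}X+Z$, and it decreases in $s'$. Applied conditionally on $(A,S_1)$ with $s=\alpha/\sigma^2$, the identity gives
\[
\E\big|X-\E[X\mid A,S_1,S_2]\big|^2\le\frac{2\sigma^2}\alpha\,\sH(X\mid A,S_1)\le\frac{\delta n}4.
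\]
Rounding the conditional mean at most doubles each error, so it yields $\hat X\in\Z^n$ with $\E|\hat X-X|^2\le\delta n$. The decoder outputs
\[
\hat x=(x+\xi)-(\hat X+A-\mu)=x+X-\hat X.
\]
The error does not depend on $x$, so the decoder's own randomness can be fixed in advance.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have shown that a fixed narrowband filter extracts as much information from independent symbols as the entropy and capacity bounds allow. We close with the limits of this result.

\begin{itemize}
\item For biased signs, Theorem \ref{thm:main} shows that the bit patterns counted in \cite{KW} are distinguishable, in the sense of mutual information, at the precision that the count predicts. It does not show that \emph{every} bandlimited function lies that close to the filtered version of some pattern. We do not settle this worst-case approximation problem.

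\item The proof gives no rate of convergence, because we use only that $a_m/m$ converges. It also gives no efficient decoder.

\item We do not know whether the disclosed symbols are needed in Theorem \ref{thm:aon}(b). Without them we obtain a vanishing conditional entropy rate, but this does not exclude long error events.

\item In Lemma \ref{lem:boundary}, the boundary term costs its rank times the logarithm of the gain, and both are of order $\sqrt m$. This is what replaces the separation hypothesis of \cite{Hoch}. It would be interesting to know whether \eqref{eq:intro1} holds whenever $\sC(w_j)\to r$ and the supports of the $w_j$ have measure tending to zero.
\end{itemize}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:calc}]
(a) The first claim is translation invariance of differential entropy. For the second, $P(W+Z)+(\Id-PP^T)^{1/2}Z'$ equals $PW$ plus a standard Gaussian vector, so data processing applies.

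(b) This is subadditivity of differential entropy.

(c) For $W''\in\R^p$,
\[
\sh(\sqrt2W''+Z\mid\cF)=\frac p2\log2+\sh(W''+Z/\sqrt2\mid\cF)\le\frac p2\log2+\sh(W''+Z\mid\cF).
\]
Take $W''=(W\pm W')/\sqrt2$, which is the image of $(W,W')$ under a contraction, and use (a) and (b).

(d) Conditioning decreases entropy, and Gaussian vectors maximize entropy for a given covariance.

(e) We may assume $\E y=0$. Let $P=(\tau^{-2}\Id+M^TM)^{-1}$, and estimate $y$ by $PM^T(My+Z)$. The error is $\tau^{-2}Py-PM^TZ$, and its covariance is at most $\tau^{-2}P^2+PM^TMP=P$. Hence
\[
\sh(y\mid My+Z,\cF)\le\tfrac12\log\det(2\pi eP)=\frac n2\log(2\pi e\tau^2)-\tfrac12\log\det(\Id+\tau^2M^TM).
\]
Subtract this from $\sh(y\mid\cF)$ and use $\tau\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:det}]
We have
\begin{align*}
\det(\Id+Q+Q')&=\det(\Id+Q)\det\big(\Id+Q'^{1/2}(\Id+Q)^{-1}Q'^{1/2}\big)\\
&\ge\det(\Id+Q)\det\Big(\Id+\frac{Q'}{1+\|Q\|}\Big).
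\end{align*}
Each nonzero eigenvalue $s$ of $Q'$ contributes a factor of at least $(1+s)/(1+\|Q\|)$ to the last determinant.
\end{proof}

\end{document}
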